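\documentclass[12pt,reqno]{amsart}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\ke}{\mathcal K_e^n}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\oV}{\overline V}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bt}{Beta}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title[Sharp Blaschke-Santal\'o inequality for dual quermassintegrals]{The sharp Blaschke-Santal\'o inequality for dual quermassintegrals}
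\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the Blaschke-Santal\'o inequality for dual quermassintegrals of origin-symmetric convex bodies, at every critical pair of exponents, in all sufficiently large dimensions $n$. Balls are the only maximizers until the larger exponent reaches an explicit threshold of size $n+(1+o(1))\sqrt{\pi n/2}$. Beyond it there is no maximizer, and the constant is a quotient of Beta functions. Both regimes are shown to occur in every dimension $n\ge3$. We also obtain the asymptotic threshold for subcritical exponents and sharp versions for log-concave functions.
\end{abstract}

\maketitle

\section{Introduction}

Among origin-symmetric convex bodies $K\subset\rn$, the product of the volumes of $K$ and its polar $K^*$ is largest precisely for ellipsoids. This is the Blaschke-Santal\'o inequality. It is one of the basic affine isoperimetric inequalities, and it does for Minkowski problems what the Sobolev inequality does for semilinear equations: it bounds the relevant functional and marks the exponent at which compactness is lost. See Schneider \cite{Sch} and Chou-Wang \cite{CW}.

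In Lutwak's dual Brunn-Minkowski theory \cite{Lut}, volume is one member of the family of \emph{dual quermassintegrals} $\widetilde V_q(K)=\int_K|x|^{q-n}dx$, $q>0$. Their differentials, the dual curvature measures, were found by Huang-Lutwak-Yang-Zhang \cite{HLYZ}. The resulting Minkowski problems \cite{HLYZ,LYZ} call for a Blaschke-Santal\'o inequality with two exponents. Let $\sigma$ be the uniform probability measure on $\sn$, let $\rho_K$ be the radial function of $K$, and let $\ke$ be the class of origin-symmetric convex bodies. Put
\[
\oV_q(K)=\Big(\int_{\sn}\rho_K^q\,d\sigma\Big)^{1/q},\qquad
\Pi_{q,r}(K)=\oV_q(K)\,\oV_r(K^*),\qquad
\Lambda_{q,r}=\sup_{K\in\ke}\Pi_{q,r}(K).
\]
Centered balls give the value $1$, and we call $K$ a \emph{maximizer} if $\Pi_{q,r}(K)=\Lambda_{q,r}$. For $q,r\le n$, the classical inequality and H\"older's inequality give $\Lambda_{q,r}=1$. Since polarity exchanges the two exponents, it remains to consider
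\[
q=n+t,\qquad t>0 .
\]
This notation is kept throughout. Chen \cite{Chen} (see also Chen-Chen-Li \cite{CCL}) proved that $\Lambda_{q,r}$ is finite if and only if $r$ does not exceed the \emph{critical exponent}
\[
q^*=\frac{q}{q-n+1}=\frac{n+t}{t+1}.
\]

The proof in \cite{Chen} compares $K$ with a cross-polytope, and the optimal constant and the equality cases are raised there as open questions. Huang-Liu-Xi-Zhao \cite{HLXZ} needed a functional form of the inequality in their work on the even dual Minkowski problem for log-concave functions, and they too asked for a sharp version. For functions, this is the case of power weights in a general question of Colesanti-Kolesnikov-Livshyts-Rotem \cite[Question 1.1]{CKLR}.

To our knowledge, $\Lambda_{q,r}$ has not been determined for any $q>n\ge 3$ and $0<r\le q^*$. The weight $|x|^{q-n}$ is increasing, so Steiner symmetrization moves the two factors of $\Pi_{q,r}$ in opposite directions. The Euler-Lagrange equation is the isotropic $L_{-r}$ dual Minkowski problem. Its even solutions were classified for $q,r\le n$ by Ivaki-Milman \cite{IM}; see also Hu-Ivaki \cite{HI}, and Li-Wan \cite{LW} for the plane. For $q+r>2n$ the ball is not even a local maximizer, which leads to the non-uniqueness results of \cite{CCL}. We shall see that in high dimensions the ball loses its global optimality much earlier. At the critical exponent, its competitor is an infinitely elongated body.

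\begin{definition}
For $n\ge2$ and $t>0$, the number $N_{n,t}>0$ is given by
\[
N_{n,t}^{\,n+t}=(t+1)^{t+1}\left(\frac{2\Bt\big(\frac{t+1}{t+2},\frac{n-1}{t+2}\big)}{(t+2)\Bt\big(\frac12,\frac{n-1}2\big)}\right)^{t+2}.
\]
\end{definition}

Writing $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$, this number is the limit of $\Pi_{q,q^*}$ along the bodies $\{|x_1/a|^{t+2}+|x'|^{t+2}\le1\}$ as $a\to\infty$. Our main result says that nothing does better than the ball and this family.

\begin{theorem}\label{thm main}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $q=n+t>n$,
\begin{equation}\label{eq main}
\Lambda_{q,q^*}=\max\{1,N_{n,t}\}.
\end{equation}
If $N_{n,t}\le1$, the maximizers are exactly the centered balls. If $N_{n,t}>1$, there is no maximizer. The first case occurs exactly when $t$ lies in an interval $(0,t_n]$, and
\[
\lim_{n\to\infty}\frac{t_n}{\sqrt n}=\sqrt{\frac\pi2}.
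\]
\end{theorem}

In particular, if $n\geq n_0$ and $\max\{q,r\}\le n+t_n$, then $\oV_q(K)\oV_r(K^*)\le1$ on $\ke$ as soon as the product is bounded at all. Part of the theorem holds with no largeness assumption on $n$.

\begin{theorem}\label{thm all n}
\begin{enumerate}[\upshape(i)]
\item If $n\ge2$ and $t>\min\{n-2,3\sqrt n\}$, then $\Lambda_{q,q^*}=N_{n,t}>1$ and there is no maximizer.
\item There is an absolute constant $c_0>0$ such that if $n\ge3$ and $0<t\le c_0\sqrt n$, then $\Lambda_{q,q^*}=1$ and the maximizers are exactly the centered balls.
\end{enumerate}
\end{theorem}

Part (i) covers every $t>0$ in the plane. We have not computed $n_0$, and our argument leaves \eqref{eq main} open when $3\le n<n_0$ and $t$ lies between the two ranges of Theorem \ref{thm all n}.

Below the critical exponent maximizers always exist, and the ball again stops being one when $t$ is of order $\sqrt n$. For $\tau,\beta>0$ and $a,s\ge0$, let
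\[
\Psi(a)=\sqrt{\frac2\pi}\int_0^\infty e^{-az-z^2/2}dz,\qquad
\Phi_{\tau,\beta}(s)=\frac\tau2\log(1+s^2)+\frac1\beta\log\Psi(\beta s).
\]
For $\beta=0$, the last term is replaced by its limit $-s\sqrt{2/\pi}$.

\begin{theorem}\label{thm sub}
Let $n\to\infty$, and let $t,r>0$ satisfy $t/\sqrt n\to\tau\in(0,\infty)$ and $r/\sqrt n\to\beta\in[0,1/\tau)$. Then
\[
\sqrt n\,\log\Lambda_{q,r}\longrightarrow\max_{s\ge0}\Phi_{\tau,\beta}(s).
\]
If $\Phi_{\tau,\beta}<0$ on $(0,\infty)$, then for all large $n$ we have $\Lambda_{q,r}=1$, and the maximizers are exactly the centered balls.
\end{theorem}

The case $\beta=0$ contains the range $0<r<1$ used in \cite{HLXZ}. Each value of $\Lambda_{q,r}$ also gives a sharp inequality for log-concave functions. We write $\omega_n$ for the volume of the unit ball $B$ and $\phi^*$ for the Legendre-Fenchel conjugate of $\phi$.

\begin{coro}\label{coro functional}
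Let $q,r>0$ and $d=qr/(q+r)$. If $\phi:\rn\to(-\infty,\infty]$ is even and convex with $0<\int e^{-\phi}<\infty$, then
\[
\Big(\frac q{n\omega_n}\int_{\rn}|x|^{q-n}e^{-q\phi}dx\Big)^{1/q}
\Big(\frac r{n\omega_n}\int_{\rn}|y|^{r-n}e^{-r\phi^*}dy\Big)^{1/r}
\le\frac{\Gamma(1+d)^{1/d}}{d}\,\Lambda_{q,r},
\]
and the constant is best possible.
\end{coro}

The best constant in the functional inequality of \cite{HLXZ} is given in Remark \ref{rem HLXZ}.

Let us describe the proof and its sources. The limit problem for elongated bodies is solved by Steiner symmetrization and the Pr\'ekopa-Leindler inequality, a scheme that comes from \cite{MP,FM,CKLR}. The main task is to exclude maximizers other than balls. The second variation at a maximizer is a Poincar\'e inequality for even functions, as observed for functions in \cite{CKLR}. We work with it in the centro-affine metric, following Kolesnikov-Milman \cite{KM} and Milman \cite{Mil}. If $x\in\partial K$ and $y\in\partial K^*$ are corresponding points, the map $x-y$ turns out to have small energy in high dimensions. The Poincar\'e inequality then forces it to concentrate near two opposite vectors. If these vectors are short, this contradicts the local Brunn-Minkowski inequality, whose use for isotropic equations is due to \cite{IM}, and with weights to \cite{HI}. If they are not short, we apply Fathi's entropic Blaschke-Santal\'o inequality \cite{Fat} to one half of $K$ and one half of $K^*$, and find that $K$ does worse than the ball or the elongated bodies.

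Section \ref{sec prelim} collects the results that we quote. Section \ref{sec needle} treats elongated bodies and the existence of maximizers, and Section \ref{sec var} derives the identities and inequalities that a maximizer satisfies. The theorems are proved in Section \ref{sec best}.

\section{Preliminaries}\label{sec prelim}

The letter $C$ denotes a positive constant whose value may change between occurrences. We write $|\cdot|$ for volume, for the Euclidean norm, and for the Hilbert-Schmidt norm. All balls are centered at the origin.

\subsection{Convex bodies}
We refer to \cite{Sch} for background. The support function of $K\in\ke$ is $h_K=1/\rho_{K^*}$, and $\|\cdot\|_K$ is the norm with unit ball $K$. In polar coordinates,
\[
\oV_q(K)^q=\frac q{n\omega_n}\int_K|x|^{q-n}dx .
\]
By H\"older's inequality, $\oV_q(K)$ is nondecreasing in $q$, and $\log\oV_q(K)$ is convex in $1/q$.

Let $\nu_K$ be the Gauss map. The dual curvature measure
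\[
\widetilde C_q(K,\eta)=\int_{\nu_K(x)\in\eta}\langle x,\nu_K(x)\rangle|x|^{q-n}d\mathcal H^{n-1}(x)
\]
is the image of $n\omega_n\rho_K^q\,d\sigma$ under $u\mapsto\nu_K(\rho_K(u)u)$. If $[h]$ denotes the Wulff shape of $h$, then by \cite{HLYZ}, for every continuous $f$ on $\sn$,
\begin{equation}\label{eq HLYZ}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\widetilde V_q([h_Ke^{\varepsilon f}])=\int_{\sn}f\,d\widetilde C_q(K,\cdot).
\end{equation}

Suppose that $h=h_K$ is smooth on $\sn$ and that $W=\bar\nabla^2h+hI$ is positive definite, where $\bar\nabla$ refers to the round metric. The \emph{centro-affine metric} on $\sn$ is $g=W/h$. The symbol $\nabla$, and norms and inner products of such gradients, always refer to $g$. With $dV_K=h\det W\,d\sigma$, Hilbert's local form of the Brunn-Minkowski inequality (see \cite{KM,Mil}) gives
\begin{equation}\label{eq local BM}
(n-1)\int f^2\,dV_K\le\int|\nabla f|^2\,dV_K\qquad\text{for every odd Lipschitz } f.
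\end{equation}

\subsection{Entropy}
For a probability measure $\nu$ on $\sn$ with a density, let $H(\nu)=\int\log\frac{d\nu}{d\sigma}\,d\nu\ge0$. By Jensen's inequality, every bounded $f$ satisfies
\begin{equation}\label{eq Gibbs}
\int f\,d\nu-H(\nu)\le\log\int e^f\,d\sigma,
\end{equation}
with equality if $d\nu$ is proportional to $e^fd\sigma$.

For a random vector $X$ in $\rn$ with density $\varrho$, let $\ent(X)=-\int\varrho\log\varrho$. Fathi \cite{Fat} proved that the squared quadratic Wasserstein distance between two probability measures, one of them centered, is at most twice the sum of their entropies relative to the standard Gaussian measure. Apply this to $X-\E X$ and $Y-\E Y$, where $X,Y$ have finite entropies and second moments. Expanding the squares gives
\begin{equation}\label{eq Fathi}
\ent(X)+\ent(Y)\le n\log2\pi+\sup\E\langle X,Y\rangle-\langle\E X,\E Y\rangle,
\end{equation}
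where the supremum is over all couplings of $X$ and $Y$.

\section{Elongated bodies and their dual volume product}\label{sec needle}

Here and below, $k=n-r$. If $r=q^*$, then
\[
(t+1)r=q,\qquad (t+1)(r-1)=n-1,\qquad (t+1)k=(n-1)t,
\]
so that $0<k<n-1$. In this section $r=q^*$, except in the subcritical part of Lemma \ref{lem exist}.

Let $T=\diag(a_1,\dots,a_n)$ with $a_i>0$ and $a_2\cdots a_n=1$. Changing variables, we obtain for $L\in\ke$
\begin{equation}\label{eq TL}
\Pi_{q,q^*}(TL)^q=\frac q{n\omega_n}\int_L\Big|\frac{Tx}{a_1}\Big|^tdx\,
\Big(\frac r{n\omega_n}\int_{L^*}|T^{-1}y|^{-k}dy\Big)^{t+1}.
\end{equation}
The function $|y'|^{-k}$ is locally integrable. Hence, for $T=\diag(a,1,\dots,1)$ and $a\to\infty$, the right side tends to
\[
\cN(L)=\frac q{n\omega_n}\int_L|x_1|^tdx\,\Big(\frac r{n\omega_n}\int_{L^*}|y'|^{-k}dy\Big)^{t+1}.
\]
The same is true if $L$ is replaced by bodies converging to $L$ as $a\to\infty$.

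\begin{lemma}\label{lem needle}
The maximum of $\cN$ on $\ke$ is $N_{n,t}^q$, and it is attained by $\{|x_1|^{t+2}+|x'|^{t+2}\le1\}$. In particular, $\Lambda_{q,q^*}\ge\max\{1,N_{n,t}\}$.
\end{lemma}

\begin{proof}
Let $\theta\perp e_1$ be a unit vector and let $\widehat L$ be the Steiner symmetral of $L$ in direction $\theta$. The first factor of $\cN$ is the same for $L$ and $\widehat L$. Put $A_\lambda=\{z\in\theta^\perp:z+\lambda\theta\in L^*\}$, so that $A_{-\lambda}=-A_\lambda$. The corresponding section of $(\widehat L)^*$ contains $\frac12(A_\lambda+A_{-\lambda})$, see \cite{MP}. For every origin-symmetric convex set $E\subset\theta^\perp$, the Brunn-Minkowski inequality applied to $A_\lambda\cap E$ and its negative gives
\[
\big|\tfrac12(A_\lambda-A_\lambda)\cap E\big|\ge|A_\lambda\cap E|.
\]
On each section, the superlevel sets of $|y'|^{-k}$ are such sets $E$. Thus $\cN(\widehat L)\ge\cN(L)$. A suitable sequence of these symmetrizations converges to a body of revolution about the $x_1$-axis \cite[Section 9.3]{Gru}. Since $\cN$ is continuous, we may assume that $L$ is such a body.

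Let $p=t+2$ and $p'=p/(p-1)$. Substitute $(|x_1|,|x'|)=(e^{X_1/p},e^{X_2/p})$ on $L$, and $(|y_1|,|y'|)=(e^{Y_1/p'},e^{Y_2/p'})$ on $L^*$. This turns $L$ and $L^*$ into sets $\Omega,\Omega'\subset\mathbb R^2$. Put
\[
\ell(X)=\frac{t+1}pX_1+\frac{n-1}pX_2,\qquad \kappa=\frac{2(n-1)\omega_{n-1}}{n\omega_n}=\frac2{\Bt(\frac12,\frac{n-1}2)}.
\]
Since $1/p'=(t+1)/p$ and $(r-1)/p'=(n-1)/p$, the same linear form appears in both integrals:
\[
\cN(L)=\frac{\kappa q}{p^2}\int_\Omega e^\ell\;\Big(\frac{\kappa q(t+1)}{p^2}\int_{\Omega'}e^\ell\Big)^{t+1}.
\]
We have $|x_1||y_1|+|x'||y'|\le1$ on $L\times L^*$. Therefore $\frac1p\Omega+\frac1{p'}\Omega'$ lies in $\Omega_0=\{Z:e^{Z_1}+e^{Z_2}\le1\}$, and the Pr\'ekopa-Leindler inequality gives
\[
\Big(\int_\Omega e^\ell\Big)^{1/p}\Big(\int_{\Omega'}e^\ell\Big)^{1/p'}\le\int_{\Omega_0}e^\ell=\frac pq\Bt\Big(\frac{t+1}p,\frac{n-1}p\Big).
\]
Taking $p$-th powers yields $\cN(L)\le N_{n,t}^q$. For the stated body, $\Omega=\Omega'=\Omega_0$.
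\end{proof}

\begin{lemma}\label{lem N}
We have $N_{n,t}^q\ge\frac2\pi\big(t\sqrt{2/(\pi n)}\big)^t$. If $n\to\infty$ and $t/\sqrt n\to\tau\in(0,\infty)$, then
\[
\frac q{\sqrt n}\log N_{n,t}\longrightarrow\tau\log\big(\tau\sqrt{2/\pi}\big).
\]
\end{lemma}

\begin{proof}
Let $m=2\omega_{n-1}/(n\omega_n)=\int|v_1|\,d\sigma$. Integration against the Gaussian measure shows that $m\ge\sqrt{2/(\pi n)}$. The cylinder $L=\{|x_1|\le1,|x'|\le1\}$ has polar $\{|y_1|+|y'|\le1\}$, and
\[
\cN(L)=\frac{qm}{t+1}\big((t+1)m\big)^{t+1}=qm^2\big((t+1)m\big)^t.
\]
This gives the first claim. For the second, Stirling's formula gives $\Bt(\frac{t+1}{t+2},\frac{n-1}{t+2})\sim t/n$ and $\Bt(\frac12,\frac{n-1}2)\sim\sqrt{2\pi/n}$. Hence $N_{n,t}^{q/(t+2)}\to\tau\sqrt{2/\pi}$.
\end{proof}

Up to rotation and dilation, every $K\in\ke$ can be written as
\begin{equation}\label{eq John}
K=TL,\qquad T=\diag(a_1,\dots,a_n),\quad a_1\ge\dots\ge a_n>0,\quad a_2\cdots a_n=1,
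\end{equation}
where $B$ is the John ellipsoid of $L$. Then $B\subset L\subset\sqrt nB$. For such $T$ and $\lambda>0$,
\[
|\{y\in B:|T^{-1}y|\le\lambda\}|\le\min\{\omega_n,\ 2\omega_{n-1}\lambda^{n-1},\ 2\omega_{n-1}a_n\lambda\}.
\]
Integrating over $\lambda$ shows that, for fixed $0<\alpha<n-1$,
\begin{equation}\label{eq J}
J_\alpha(T)=\int_B|T^{-1}y|^{-\alpha}dy\quad\text{is bounded, and tends to $0$ as $a_n\to0$.}
\end{equation}

\begin{lemma}\label{lem exist}
A maximizer exists if $0<r<q^*$. It also exists if $r=q^*$ and $\Lambda_{q,q^*}>N_{n,t}$.
\end{lemma}

\begin{proof}
Write a maximizing sequence $K_j$ in the form \eqref{eq John}. By \eqref{eq TL},
\[
\Pi_{q,r}(K_j)^q\le\Pi_{q,q^*}(K_j)^q\le CJ_{n-q^*}(T_j)^{t+1}.
\]
By \eqref{eq J}, the entries $a_2,\dots,a_n$ stay in a compact subset of $(0,\infty)$. We absorb them into $L_j$ and pass to a subsequence. Then $K_j=\diag(b_j,1,\dots,1)L_j$, where $b_j\ge1$ and $L_j\to L\in\ke$. If $b_j$ has a bounded subsequence, we obtain a maximizer.

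Suppose that $b_j\to\infty$. Then $\Pi_{q,q^*}(K_j)^q\to\cN(L)\le N_{n,t}^q$, which contradicts the hypothesis when $r=q^*$. If $r<q^*$, note that $\rho_{K_j^*}(v)$ is comparable to $(1+b_j|v_1|)^{-1}$. Thus $\oV_\alpha(K_j^*)$ is comparable to $b_j^{-1/\alpha}$ for each fixed $\alpha>1$. Choosing $\max\{1,r\}<\alpha<q^*$, we get $\Pi_{q,r}(K_j)\le Cb_j^{1/q^*-1/\alpha}\to0$, again a contradiction.
\end{proof}

\section{The variational structure of maximizers}\label{sec var}

In this section $t>0$, $0<r\le q^*$, and $K$ is a maximizer. We write $h=h_K$. Let $\mu$ and $\nu$ be the probability measures on $\sn$ proportional to $\rho_K^q\,d\sigma$ and $h^{-r}d\sigma$. The symbols $\E$, $\Var$ and $\Cov$ refer to $\nu$.

\subsection{First and second variation}

\begin{lemma}\label{lem EL}
The function $h$ is smooth, $W$ is positive definite, and $\nu$ is proportional to $\widetilde C_q(K,\cdot)$. For every even Lipschitz function $f$,
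\begin{equation}\label{eq stab}
Q(f):=\E|\nabla f|^2-(q+r)\Var f\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be even and continuous. The support function of $[he^{\varepsilon f}]$ is at most $he^{\varepsilon f}$. Therefore
\[
\frac1q\log\widetilde V_q([he^{\varepsilon f}])+\frac1r\log\int(he^{\varepsilon f})^{-r}d\sigma
\]
is maximal at $\varepsilon=0$. By \eqref{eq HLYZ}, $\widetilde C_q(K,\cdot)$ is proportional to $\nu$. In particular, the surface area measure of $K$ has a density between two positive constants. The restriction of $h$ to a tangent hyperplane of $\sn$ is thus an entire convex function whose Monge-Amp\`ere measure is locally comparable to Lebesgue measure. By Caffarelli \cite{Caf1,Caf3}, it is strictly convex and locally $C^{1,\alpha}$. The equation
\[
\det W=\mathrm{const}\cdot h^{-1-r}(h^2+|\bar\nabla h|^2)^{-t/2}
\]
now has a positive H\"older continuous right side. So $h$ is $C^{2,\alpha}$ by \cite{Caf2}, and smooth by Schauder theory.

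Now let $f$ be even and smooth. For small $|\varepsilon|$, $he^{\varepsilon f}$ is the support function of a body $K_\varepsilon$, and
\[
\log\rho_{K_\varepsilon}(u)=\min_{\langle u,v\rangle>0}\Big(\log\frac{h(v)}{\langle u,v\rangle}+\varepsilon f(v)\Big).
\]
For $\varepsilon=0$ the minimum is attained only at $v=\nu_K(\rho_K(u)u)$, and the Hessian there is $g$. Hence, uniformly in $u$,
\[
\log\rho_{K_\varepsilon}(u)=\log\rho_K(u)+\varepsilon f(v)-\tfrac12\varepsilon^2|\nabla f(v)|^2+O(\varepsilon^3).
\]
The map $u\mapsto v$ carries $\mu$ to $\nu$. It follows that
\[
\log\Pi_{q,r}(K_\varepsilon)=\log\Pi_{q,r}(K)-\tfrac12\varepsilon^2Q(f)+O(\varepsilon^3).
\]
This proves \eqref{eq stab} for smooth $f$, and approximation gives the general case.
\end{proof}

We regard the following as odd maps of $v\in\sn$:
\[
x=\bar\nabla h+hv\in\partial K,\qquad y=v/h\in\partial K^*,\qquad u=x/|x|,\qquad \zeta=x-y .
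\]
Under $\nu$, the vector $u$ has law $\mu$. We have
\[
\langle x,y\rangle=1,\qquad\langle dx,y\rangle=\langle x,dy\rangle=0,\qquad\langle dx,dy\rangle=g .
\]
Consequently,
\begin{equation}\label{eq proj}
\langle\nabla x_i,\nabla y_j\rangle=\delta_{ij}-x_iy_j,
\end{equation}
since both matrices annihilate $x$ and fix the range of $dx$. Also $d\log|x|=|x|^{-2}\langle\zeta,dx\rangle$, and every $g$-unit vector $X$ satisfies $|dx(X)|^2+|dy(X)|^2=2+|d\zeta(X)|^2$. Thus
\begin{equation}\label{eq gradlog}
\big|\nabla\log|x|\big|^2\le|x|^{-4}|\zeta|^2\big(2+|\nabla\zeta|^2\big).
\end{equation}

We record two forms of the spectral inequalities. By Lemma \ref{lem EL}, $d\nu$ is proportional to $|x|^tdV_K$. Applying \eqref{eq local BM} to $f|x|^{t/2}$ gives
\begin{equation}\label{eq odd}
(n-1)\E f^2\le\E\big|\nabla f+\tfrac t2f\,\nabla\log|x|\big|^2\qquad\text{for odd Lipschitz }f.
\end{equation}
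Next, the map $z\mapsto z\otimes z/|z|$, extended by $0$ at the origin, is even and $\sqrt2$-Lipschitz. Summing \eqref{eq stab} over matrix entries, we get for every smooth odd map $\xi:\sn\to\rn$
\begin{equation}\label{eq tensor}
(q+r)\Big(\E|\xi|^2-\Big|\E\frac{\xi\otimes\xi}{|\xi|}\Big|^2\Big)\le2\,\E|\nabla\xi|^2 .
\end{equation}

Let $\cL$ be the weighted Laplacian defined by $\E(f_1\cL f_2)=-\E\langle\nabla f_1,\nabla f_2\rangle$.

\begin{lemma}\label{lem system}
We have
\begin{equation}\label{eq system}
\cL x=-(r-1)x-k|y|^{-2}y,\qquad\cL y=-(q-1)y+t|x|^{-2}x .
\end{equation}
The matrix $P=\E(x\otimes y)$ satisfies
\begin{equation}\label{eq P}
qP=I+t\,\E(u\otimes u),\qquad rP=I-k\,\E(v\otimes v).
\end{equation}
Moreover,
\begin{align}
\E|\nabla x|^2&=(r-1)\E|x|^2+k\,\E|y|^{-2},\label{eq energy x}\\
\E|\nabla\zeta|^2&=(r-1)\E|\zeta|^2+k\,\E\big(|y|-|y|^{-1}\big)^2+t\,\E\big(|y|^2-|x|^{-2}\big).\label{eq energy}
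\end{align}
\end{lemma}

\begin{proof}
Since $dx=W$ and $g=W/h$, we have $\langle\nabla f,\nabla x_i\rangle=h\langle\bar\nabla f,e_i\rangle$. Integration by parts on the round sphere gives
\[
\int h^{1-r}\langle\bar\nabla f,e_i\rangle\,d\sigma
=\int f\big((r-1)\langle\bar\nabla h,e_i\rangle+(n-1)hv_i\big)h^{-r}d\sigma .
\]
As $\bar\nabla h=x-hv$ and $hv=|y|^{-2}y$, this is the first equation in \eqref{eq system}. Passing to $K^*$ exchanges $(x,v,\nu,r)$ with $(y,u,\mu,q)$ and preserves $g$. This gives the second equation.

For \eqref{eq P}, integrate \eqref{eq proj} and use each equation of \eqref{eq system} in turn. Pairing \eqref{eq system} with $x$ and $y$ gives \eqref{eq energy x} and $\E|\nabla y|^2=(q-1)\E|y|^2-t\,\E|x|^{-2}$. Finally,
\[
|\zeta|^2=|x|^2+|y|^2-2,\qquad|\nabla\zeta|^2=|\nabla x|^2+|\nabla y|^2-2(n-1).
\]
Since $n=r+k$ and $q=r+k+t$, we obtain \eqref{eq energy}.
\end{proof}

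At the critical exponent, the second variation along linear maps factors.

\begin{lemma}\label{lem eigen}
If $r=q^*$, then $t\le n-2$ and
\[
\E(u\otimes u)\le\frac{n-2}{t(t+2)}\,I .
\]
\end{lemma}

\begin{proof}
By \eqref{eq proj} and \eqref{eq system},
\[
\cL(x_iy_j)=-(q+r)x_iy_j+2\delta_{ij}+tu_iu_j-kv_iv_j .
\]
Hence $Q(x_iy_j)=\Cov(x_iy_j,\,kv_iv_j-tu_iu_j)$. By \eqref{eq P}, $P$ is symmetric. Let $\lambda$ be an eigenvalue of $P$, and choose coordinates with $Pe_1=\lambda e_1$. Note that $\sum_jx_1y_jv_1v_j=x_1y_1$ and $\sum_jx_1y_ju_1u_j=u_1^2$. Using \eqref{eq P}, we find
\begin{align*}
0\le\sum_{j=1}^nQ(x_1y_j)&=k\lambda-(q\lambda-1)-\lambda\big(2-(q+r)\lambda\big)\\
&=(1-r\lambda)\big(1-(t+2)\lambda\big).
\end{align*}
The last step uses $q-k=t+r$ and $q+r=r(t+2)$. Since $1-r\lambda=k\,\E v_1^2>0$, we get $\lambda\le1/(t+2)$. As $\tr P=1$, this forces $t+2\le n$. The matrix inequality follows from \eqref{eq P}.
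\end{proof}

\subsection{Entropy estimates}
From now on we dilate $K$ so that $\E\log|y|=0$, and we put
\[
w=\E\log|x|,\qquad s=(\E|\zeta|^2)^{1/2},\qquad\Delta=H(\mu)+H(\nu)-nw .
\]
If $s=0$, then $x=y$ and $K=B$. We have $|x||y|\ge1$ and $\E|y|^2\ge1$, and hence $\E|x|^2\le1+s^2$. Therefore
\begin{equation}\label{eq w s}
0\le w\le\tfrac12\log(1+s^2).
\end{equation}

\begin{lemma}\label{lem entropy}
For all $q',r'>0$,
\begin{equation}\label{eq value}
q'\log\Pi_{q',r'}(K)\ge(q'-n)w-\Delta-\Big(\frac{q'}{r'}-1\Big)H(\nu),
\end{equation}
with equality for $(q',r')=(q,r)$. Moreover,
\begin{equation}\label{eq moments}
0\le\log\E|y|^k\le\Delta\le tw,\qquad\log\E|y|^{-r}=H(\nu)\le w,\qquad q\log\Lambda_{q,r}\le tw .
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\rho_K(u)=|x|$ and $\rho_{K^*}(v)=|y|$. By \eqref{eq Gibbs},
\[
\log\oV_{q'}(K)\ge w-H(\mu)/q',\qquad\log\oV_{r'}(K^*)\ge-H(\nu)/r',
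\]
with equality for $q'=q$ and $r'=r$. This proves \eqref{eq value}. It also shows that $d\nu=e^{H(\nu)}|y|^rd\sigma$, so $\E|y|^{-r}=e^{H(\nu)}$. The classical Blaschke-Santal\'o inequality gives
\[
0\ge n\log\oV_n(K)+n\log\oV_n(K^*)\ge nw-H(\mu)-H(\nu)+\log\E|y|^k .
\]
Thus $\Delta\ge\log\E|y|^k\ge0$. The remaining bounds follow from the equality case of \eqref{eq value}, because $\Lambda_{q,r}\ge1$ and $q/r-1\ge t$.
\end{proof}

\begin{lemma}\label{lem w}
Let $r=q^*$, and suppose that $c=n/t^2$ is at most $1$. Then
\[
2ke^{-w}\ge(1-c)(k+t)-2c^2t .
\]
\end{lemma}

\begin{proof}
Let $A=\E(|x|\,u\otimes u)$. By Lemma \ref{lem eigen}, $\E|Au|^2\le c|A|^2$. Since $|A|^2=\E(|x|\langle Au,u\rangle)$, the Cauchy-Schwarz inequality gives $|A|^2\le c\,\E|x|^2$. Now \eqref{eq tensor} with $\xi=x$, together with \eqref{eq energy x}, yields
\[
\big((q+r)(1-c)-2(r-1)\big)\E|x|^2\le2k\,\E|y|^{-2}.
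\]
The coefficient on the left equals $(1-c)(k+t)-2cr+2$. It is at least $(1-c)(k+t)-2c^2t$, since $r\le1+n/t=1+ct$. Finally, $t\le n-2$ means that $r\ge2$. So \eqref{eq moments} gives $\E|y|^{-2}\le e^{2w/r}\le e^w$, while $\E|x|^2\ge e^{2w}$.
\end{proof}

\section{The best constant}\label{sec best}

\subsection{Large and small exponents in every dimension}
In this subsection $r=q^*$.

\begin{proof}[Proof of Theorem \ref{thm all n}(i)]
Suppose that a maximizer exists. By Lemma \ref{lem eigen}, $t\le n-2$. Hence $3\sqrt n<t\le n-2$, which forces $n\ge13$ and $t>10$. In Lemma \ref{lem w} we have $c\le1/9$, so $e^w\le9/4$. By \eqref{eq moments} and Lemma \ref{lem N},
\[
\Lambda_{q,q^*}^q\le\Big(\frac94\Big)^t<\frac2\pi\big(3\sqrt{2/\pi}\big)^t\le N_{n,t}^q .
\]
The middle inequality holds because $\frac43\sqrt{2/\pi}>1.06$ and $1.06^{10}>\pi/2$. This contradicts Lemma \ref{lem needle}. So there is no maximizer, and Lemmas \ref{lem needle} and \ref{lem exist} give $\Lambda_{q,q^*}=N_{n,t}$. This value exceeds $1$, since the ball is not a maximizer.
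\end{proof}

\begin{prop}\label{prop small}
For each $n\ge3$ there is $t_0>0$ such that, for $0<t<t_0$, we have $\Lambda_{q,q^*}=1$ and only balls are maximizers.
\end{prop}

\begin{proof}
In this proof constants may depend on $n$.

\emph{Step 1: if $t\to0$ and $\Pi_{q,q^*}(K)\ge1$, then suitable dilates of $K$ tend to $B$.} It suffices to find such a subsequence of any given sequence. Write $K$ as in \eqref{eq John}. By \eqref{eq TL},
\begin{align*}
0\le{}&\frac1t\log\frac{|L||L^*|}{\omega_n^2}+\log\frac{|L^*|}{\omega_n}
+\frac1t\log\Big(\frac q{n|L|}\int_L\Big|\frac{Tx}{a_1}\Big|^tdx\Big)\\
&+\frac{n-1}k\log\Big(\frac r{n|L^*|}\int_{L^*}|T^{-1}y|^{-k}dy\Big).
\end{align*}
The first two terms are nonpositive and the third is bounded above. Once $k\le1$, the fourth is at most $(n-1)\log(CJ_1(T))$. By \eqref{eq J}, $a_n$ stays away from $0$ and $|L||L^*|\to\omega_n^2$. By the equality case of the Blaschke-Santal\'o inequality, every limit of $L$ is an ellipsoid. Since $B$ is the John ellipsoid of $L$, we get $L\to B$.

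Along a subsequence, $T^{-1}\to D$ and $T/a_1\to A$, where $A$ is the cofactor matrix of $D$. We drop the first term above and let $t\to0$. Dominated convergence applies, since $\log|x_1|$ and $|y'|^{-1}$ are locally integrable, and it gives
\begin{equation}\label{eq Hadamard}
\int\log|Au|\,d\sigma(u)\ge(n-1)\int\log|Du|\,d\sigma(u).
\end{equation}
On the other hand, every orthonormal basis $u^1,\dots,u^n$ satisfies Hadamard's inequality
\[
|Au^1|=|Du^2\wedge\dots\wedge Du^n|\le|Du^2|\cdots|Du^n|.
\]
Averaging its logarithm over all bases and comparing with \eqref{eq Hadamard}, we see that equality holds for almost every basis. As $n\ge3$, the matrix $D$ preserves orthogonality. Hence $D=I$.

It follows from Step 1 and Blaschke's selection theorem that maximizers exist for small $t$.

\emph{Step 2: these maximizers are balls.} With the normalization of Section \ref{sec var}, $|x|$ and $|y|$ tend to $1$ uniformly as $t\to0$. Hence $\delta=\max|\zeta|\to0$. Put $\eta=|x|^2|y|^2-1=|\bar\nabla\log h|^2$. Then
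\[
|\zeta|^2=\eta|y|^{-2}+(|y|-|y|^{-1})^2 .
\]
Since $\E\log h=0$ and $\nu$ is comparable to $\sigma$, the Poincar\'e inequality on the round sphere gives $s^2\le C\,\E\eta$. Identity \eqref{eq energy} takes the form
\[
\E|\nabla\zeta|^2=(n-1)s^2-k\,\E(\eta|y|^{-2})+t\,\E(\eta|x|^{-2}).
\]
In particular, $\E|\nabla\zeta|^2\le Cs^2$. Summing \eqref{eq odd} over the components of $\zeta$ and using \eqref{eq gradlog}, we get
\[
(n-1)s^2\le\E|\nabla\zeta|^2+Ct\delta s^2 .
\]
Combine the last two displays and divide by $t$. As $k/t\to n-1$, we obtain $(n-2-o(1))\E\eta\le0$. So $h$ is constant when $t$ is small.
\end{proof}

\subsection{Maximizers in high dimensions}
The following estimate is the core of the paper.

\begin{prop}\label{prop high}
Let $n\to\infty$ along a sequence, with $r\le q^*$, $t/\sqrt n\to\tau\in(0,\infty)$ and $r/\sqrt n\to\beta\in(0,\infty)$. For each $n$, let $K$ be a maximizer that is not a ball, and suppose that $w$ stays bounded. Then $s$ is positive and bounded, and
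\[
\frac q{\sqrt n}\log\Lambda_{q,r}\le\Phi_{\tau,\beta}(s)+\delta_ns,\qquad\text{where }\delta_n\to0 .
\]
\end{prop}

\begin{proof}
Throughout, $n$ is large and constants do not depend on $n$. We have $s>0$ because $K$ is not a ball.

\emph{Step 1: $\zeta$ has small energy.} Since $r\le k$ and $rt\le q\le2k$, the bounds \eqref{eq moments} give
\[
\E|y|^r\le e^{rtw/k}\le e^{2w},\qquad\E|y|^{-r}\le e^w.
\]
For $r\ge2$, comparison of power series shows that $\cosh2b-1\le4r^{-2}(\cosh rb-1)$. Taking $b=\log|y|$ and using that $w$ is bounded, we get
\begin{equation}\label{eq y}
\E(|y|-1)^2\le\E\big(|y|-|y|^{-1}\big)^2\le\frac{Cw}n .
\end{equation}
Next, $|y|^2-|x|^{-2}\le|\zeta|^2$, because $|x|^2+|x|^{-2}\ge2$. Also $w\le s^2/2$ by \eqref{eq w s}. Therefore \eqref{eq energy} gives
\begin{equation}\label{eq small energy}
\E|\nabla\zeta|^2\le(r+t+C)s^2\le C\sqrt n\,s^2 .
\end{equation}

\emph{Step 2: $\zeta$ concentrates near two opposite vectors.} The matrix $A=\E(\zeta\otimes\zeta/|\zeta|)$ is positive semidefinite, and $\tr A\le s$. By \eqref{eq tensor} and \eqref{eq small energy}, $|A|^2\ge(1-Cn^{-1/2})s^2$. Let $e$ be a unit eigenvector for the largest eigenvalue of $A$. Then
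\begin{equation}\label{eq two}
\E|\langle\zeta,e\rangle|\ge\langle Ae,e\rangle\ge\frac{|A|^2}{\tr A}\ge(1-Cn^{-1/2})s,
\end{equation}
and hence
\begin{equation}\label{eq two b}
\E\min_\pm|\zeta\pm se|^2=2s^2-2s\,\E|\langle\zeta,e\rangle|\le Cn^{-1/2}s^2 .
\end{equation}
By \eqref{eq y} and \eqref{eq two b}, with probability at least $1/2$ we have both $|\zeta|\ge s/2$ and $1/2\le|y|\le2$. On this event $|x||y|\ge s/4-1$. Since $|x||y|\ge1$ everywhere and $w=\E\log(|x||y|)$ is bounded, $s$ is bounded.

\emph{Step 3: $s\ge n^{-1/6}$.} Suppose that $s<n^{-1/6}$. Consider the odd Lipschitz function
\[
f=\big(1-|\zeta/s-e|\big)_+-\big(1-|\zeta/s+e|\big)_+ .
\]
We have $|f|\le1$. Moreover, $\E f^2\ge1/2$ by \eqref{eq two b}, and $\E|\nabla f|^2\le C\sqrt n$ by \eqref{eq small energy}. Where $f\ne0$ we have $|\zeta|\le2s\le1$, and then $1=|x|^2-\langle x,\zeta\rangle$ forces $|x|\ge1/2$. By \eqref{eq gradlog} and \eqref{eq small energy},
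\[
\E\big(f^2\big|\nabla\log|x|\big|^2\big)\le Cs^2(1+\sqrt n\,s^2)\le Cn^{-1/6}.
\]
Since $t^2\le Cn$, inequality \eqref{eq odd} gives $n-1\le C\sqrt n+Cn^{5/6}$. This is false for large $n$.

\emph{Step 4: a lower bound for $\Delta$.} By \eqref{eq P}, $P$ is positive definite and $\E(v\otimes v)\le I/k$. With \eqref{eq y} and the Cauchy-Schwarz inequality, this shows that for every unit vector $\theta$,
\begin{equation}\label{eq yv}
\E|\langle v,\theta\rangle|\le Cn^{-1/2},\qquad\big|\E|\langle y,\theta\rangle|-\E|\langle v,\theta\rangle|\big|\le Cn^{-1}.
\end{equation}
Let $z=\E(\sgn\langle x,e\rangle\,x)$. By \eqref{eq two}, \eqref{eq yv} and Step 3,
\begin{equation}\label{eq z}
|z|\ge\E|\langle x,e\rangle|\ge\E|\langle\zeta,e\rangle|-\E|\langle y,e\rangle|\ge(1-Cn^{-1/3})s .
\end{equation}
From now on $\theta=z/|z|$.

Let $R$ be the length of a standard Gaussian vector in $\rn$, independent of $v$. Then $\E R^2=n$ and $(\E R)^2\ge n-1$. The vectors $Ru$ and $Rv$ have entropies $\frac n2\log(2\pi \mathrm e)-H(\mu)$ and $\frac n2\log(2\pi \mathrm e)-H(\nu)$. Their images $X=Rx$ and $Y=Ry$ are obtained by radial maps with Jacobians $\rho_K(u)^n$ and $\rho_{K^*}(v)^n$. Therefore
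\[
\ent(X)+\ent(Y)=n\log2\pi+n-\Delta .
\]
Let $X_+$ be $X$ conditioned on $\langle x,e\rangle>0$, and let $Y_+$ be $Y$ conditioned on $\langle y,\theta\rangle>0$. Since $X$ and $Y$ have even densities, each conditioning lowers the entropy by $\log2$, and
\[
\langle\E X_+,\E Y_+\rangle=(\E R)^2\,|z|\,\E|\langle y,\theta\rangle| .
\]
For every coupling,
\[
\E\langle X_+,Y_+\rangle\le\tfrac12\E\|X_+\|_K^2+\tfrac12\E\|Y_+\|_{K^*}^2=n .
\]
Hence \eqref{eq Fathi}, applied to $X_+$ and $Y_+$, gives $\Delta\ge(n-1)|z|\,\E|\langle y,\theta\rangle|-\log4$. Using \eqref{eq yv}, \eqref{eq z} and $\sqrt n\,s\ge n^{1/3}$, we conclude that
\begin{equation}\label{eq Delta}
\frac\Delta{\sqrt n}\ge s\sqrt n\,\E|\langle v,\theta\rangle|-Cn^{-1/3}s .
\end{equation}

\emph{Step 5: the value of the maximum.} Put $\tau_n=t/\sqrt n$ and $\beta_n=r\sqrt n/(q-r)$, so that $\beta_n\to\beta$. We use the equality case of \eqref{eq value}, then \eqref{eq w s} and \eqref{eq Delta}, and finally \eqref{eq Gibbs}:
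\begin{align*}
\frac q{\sqrt n}\log\Lambda_{q,r}
&\le\frac{\tau_n}2\log(1+s^2)-s\sqrt n\,\E|\langle v,\theta\rangle|-\frac{H(\nu)}{\beta_n}+Cn^{-1/3}s\\
&\le\frac{\tau_n}2\log(1+s^2)+\frac1{\beta_n}\log\int \exp\big(-\beta_ns\sqrt n|v_1|\big)\,d\sigma+Cn^{-1/3}s .
\end{align*}
Under $\sigma$, the variable $\sqrt n\,v_1$ has second moment $1$ and converges in law to a standard Gaussian. So the sum of the first two terms, as a function of $s$, converges to $\Phi_{\tau,\beta}$ in $C^1$ on bounded intervals. All these functions vanish at $s=0$, and the proposition follows.
\end{proof}

\subsection{The critical exponent}
We need an elementary bound for the Gaussian Mills ratio.

\begin{lemma}\label{lem Mills}
For every $a>0$, $\Psi(a)<(1+\pi a^2/2)^{-1/2}$.
\end{lemma}

\begin{proof}
With $b=2/\pi$, the claim is that
\[
F(a)=\frac{e^{-a^2/2}}{\sqrt{a^2+b}}-\int_a^\infty e^{-z^2/2}dz
\]
is positive. We have $F(0)=F(\infty)=0$, and $F'(a)$ has the sign of
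\[
(a^2+b)^3-a^2(a^2+b+1)^2=b^3-(1+2b-2b^2)a^2-(2-b)a^4 .
\]
So $F$ first increases and then decreases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We claim that if $n$ is large and $t\ge\frac65\sqrt n$, then every maximizer is a ball. For $t>3\sqrt n$ there are no maximizers, by Theorem \ref{thm all n}(i). So if the claim fails, there is a sequence of maximizers that are not balls, with $n\to\infty$ and $t/\sqrt n\to\tau\in[\frac65,3]$. Then $q^*/\sqrt n\to1/\tau$. Lemma \ref{lem w} gives $e^{-w}\ge\frac{11}{72}-o(1)$, so Proposition \ref{prop high} applies with $\Phi=\Phi_{\tau,1/\tau}$. Pass to a subsequence with $s\to s_0$.

If $s_0=0$, then $\Phi'(0)=-\sqrt{2/\pi}$ implies $\Lambda_{q,q^*}<1$ for large $n$, which is impossible. If $s_0>0$, then Lemmas \ref{lem needle} and \ref{lem N} give
\[
\Phi(s_0)\ge\tau\log\max\{1,\tau\sqrt{2/\pi}\}.
\]
But by Lemma \ref{lem Mills},
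\[
\Phi(s_0)<\frac\tau2\log\frac{1+s_0^2}{1+\pi s_0^2/(2\tau^2)}\le\tau\log\max\{1,\tau\sqrt{2/\pi}\}.
\]
This proves the claim. By Lemmas \ref{lem needle} and \ref{lem exist}, formula \eqref{eq main} and the description of the maximizers follow for $t\ge\frac65\sqrt n$.

The points $(1/q,1/q^*)$ lie on a straight line through $(1/n,1/n)$. Hence, for $n<q<q_1$, H\"older's inequality provides $\lambda\in(0,1)$ with
\[
\Pi_{q,q^*}(K)\le\Pi_{n,n}(K)^{1-\lambda}\,\Pi_{q_1,q_1^*}(K)^\lambda\le\Pi_{q_1,q_1^*}(K)^\lambda .
\]
So if the maximizers at $q_1$ are exactly the balls, the same holds at every $q\in(n,q_1)$. Since $\frac65<\sqrt{\pi/2}$, Lemma \ref{lem N} shows that $q_1=n+\frac65\sqrt n$ is such a value when $n$ is large. For smaller $t$ we therefore have $N_{n,t}\le\Lambda_{q,q^*}=1$, with balls as the only maximizers.

The same interpolation shows that $\{t>0:N_{n,t}\le1\}$ is an interval. It has the form $(0,t_n]$, because $N_{n,t}$ is continuous in $t$ and exceeds $1$ for $t>3\sqrt n$. By Lemma \ref{lem N}, $t_n/\sqrt n\to\sqrt{\pi/2}$.
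\end{proof}

\begin{proof}[Proof of Theorem \ref{thm all n}(ii)]
For $n\ge n_0$, the preceding proof gives $t_n\ge\frac65\sqrt n$. The finitely many remaining dimensions are covered by Proposition \ref{prop small}.
\end{proof}

\subsection{Subcritical exponents}

\begin{proof}[Proof of Theorem \ref{thm sub}]
Since $\tau\beta<1$, we have $r<q^*$ for large $n$, and $\Phi_{\tau,\beta}(s)\to-\infty$ as $s\to\infty$.

For the lower bound, fix $a\ge0$ and let $K=B+[-ae_1,ae_1]$. This body contains the two halves of $B$, translated outward by $\pm ae_1$. Therefore
\[
\int_K|x|^tdx\ge\int_B(a^2+|x|^2)^{t/2}dx\ge(1+a^2)^{t/2}\int_B|x|^tdx .
\]
Also $h_K(v)=1+a|v_1|\le e^{a|v_1|}$. Hence
\[
\sqrt n\log\Lambda_{q,r}\ge\frac{t\sqrt n}{2q}\log(1+a^2)+\frac{\sqrt n}r\log\int e^{-ra|v_1|}d\sigma\longrightarrow\Phi_{\tau,\beta}(a).
\]

For the upper bound, suppose first that $\beta>0$. Let $K$ be any maximizer; one exists by Lemma \ref{lem exist}. We check that $w$ is bounded. Put $t_1=q/r-1$ and $q_1=n+t_1$, so that $q_1/q_1^*-1=t_1$. The equality case of \eqref{eq value} gives $\Delta+t_1H(\nu)\le tw$. Applying \eqref{eq value} to the pair $(q_1,q_1^*)$, we get
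\[
(t_1-t)w\le q_1\log\Lambda_{q_1,q_1^*}.
\]
Here $(t_1-t)/\sqrt n\to1/\beta-\tau>0$. The right side is $O(\sqrt n)$ by Theorem \ref{thm main} and Lemma \ref{lem N}. So $w$ is bounded.

If $K$ is a ball, then $\log\Lambda_{q,r}=0=\Phi_{\tau,\beta}(0)$. Along any subsequence where it is not, Proposition \ref{prop high} applies. This proves the upper bound. If $\Phi_{\tau,\beta}<0$ on $(0,\infty)$, then $\Phi_{\tau,\beta}(s)/s$ is at most a negative constant on each bounded interval, because $\Phi_{\tau,\beta}'(0)<0$. A subsequence of maximizers other than balls would then give $\Lambda_{q,r}<1$, which is impossible.

Finally, let $\beta=0$. As $\beta'\downarrow0$, the functions $\Phi_{\tau,\beta'}$ decrease to $\Phi_{\tau,0}$, and they converge in $C^1$ on bounded intervals. Since they tend to $-\infty$ at infinity, their maxima converge. If $\Phi_{\tau,0}$ is negative on $(0,\infty)$, so is $\Phi_{\tau,\beta'}$ for small $\beta'$. Both assertions now follow from $\Pi_{q,r}\le\Pi_{q,\beta'\sqrt n}$, which holds for large $n$.
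\end{proof}

\subsection{Log-concave functions}
We pass from bodies to functions by the radial method of Ball \cite{Ball}; see also \cite{FM}.

\begin{proof}[Proof of Corollary \ref{coro functional}]
Let $p=q/d$ and $p'=r/d$, so that $1/p+1/p'=1$. For $u,v\in\sn$, define
\[
a(u)^q=q\int_0^\infty\lambda^{q-1}e^{-q\phi(\lambda u)}d\lambda,\qquad
b(v)^r=r\int_0^\infty\lambda^{r-1}e^{-r\phi^*(\lambda v)}d\lambda .
\]
The left side of the desired inequality is $\|a\|_{L^q(\sigma)}\|b\|_{L^r(\sigma)}$. We have $a(u)^q=d\int_{\mathbb R}F$ and $b(v)^r=d\int_{\mathbb R}G$, where
\[
F(X)=\exp\big(d\cdot X-q\phi(e^{X/p}u)\big),\qquad G(Y)=\exp\big(d\cdot Y-r\phi^*(e^{Y/p'}v)\big).
\]
Suppose that $c=\langle u,v\rangle>0$, and let $Z=X/p+Y/p'$. By the definition of $\phi^*$,
\[
F(X)^{1/p}G(Y)^{1/p'}\le\exp\big(d\cdot(Z-ce^Z)\big).
\]
The right side has integral $\Gamma(d)(cd)^{-d}$ in $Z$. The Pr\'ekopa-Leindler inequality therefore gives
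\[
a(u)b(v)\langle u,v\rangle\le M:=\Gamma(1+d)^{1/d}/d .
\]
The even function $a$ lies between two positive constants, so the closed convex hull $K$ of the points $a(u)u$ belongs to $\ke$. We have $a\le\rho_K$ and $b\le M\rho_{K^*}$, which proves the inequality. For $\phi=\|\cdot\|_K^p/p$, the left side equals $M\,\Pi_{q,r}(K)$. Hence the constant is best possible.
\end{proof}

\begin{remark}\label{rem HLXZ}
Let $\phi$ be as in Corollary \ref{coro functional}, lower semi-continuous, and zero at the origin. The proof of \cite[Lemma 5.6]{HLXZ}, which follows \cite{AKM}, combines the inclusion $\{\phi^*\le\lambda'\}\subset(\lambda+\lambda')\{\phi\le\lambda\}^*$ with the Pr\'ekopa-Leindler inequality. Run with the constant $\Lambda_{q,r}$, it gives
\[
\Big(\frac q{n\omega_n}\int_{\rn}|x|^{q-n}e^{-\phi^*}dx\Big)\Big(\int_0^\infty e^{-\lambda}\,\oV_r(\{\phi\le\lambda\})^q\,d\lambda\Big)\le2^q\,\Gamma\Big(1+\frac q2\Big)^2\Lambda_{q,r}^q .
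\]
For $\phi=h_K^2/2$ the left side is $2^q\Gamma(1+q/2)^2\Pi_{q,r}(K)^q$, so this constant is optimal. In particular, the standard Gaussian is extremal exactly when $\Lambda_{q,r}=1$.
\end{remark}

\end{document}
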